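\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bo}{\mathfrak b}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\res}{res}

\title{A root system construction of the\\ Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

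\begin{document}
\maketitle

\begin{abstract}
We show that all the flows, Hamiltonians and two-point functions of the Drinfeld--Sokolov hierarchy of any untwisted affine Lie algebra can be computed from the root system alone. The construction rests on one Laurent solution of a first order system of Riccati type indexed by the positive roots. It involves no Lie bracket, representation, gauge fixing or integration. A version based on the Miura map covers the twisted algebras as well.
\end{abstract}

\noindent{\bf Key Words:} Integrable hierarchies, Drinfeld--Sokolov construction, Riccati equations, root systems, Miura map.

\medskip
\noindent{\bf Mathematics Subject Classification:} Primary 37K10; Secondary 37K30, 17B22.

\section{Introduction}

Drinfeld and Sokolov \cite{DS} attached a hierarchy of commuting evolution equations to each affine Kac--Moody algebra with a marked vertex of its Dynkin diagram. Several ways of computing these hierarchies are now available. For the classical algebras one can use scalar pseudodifferential operators \cite{DS,LWZ,DKV}. For a general algebra there are the dressing method \cite{DS} and the matrix resolvent method \cite{BDY,DVY}, both of which work with the bracket of the Lie algebra or with a matrix realization of it.

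Casati \cite{C} showed that for $A_n^{(1)}$, $B_n^{(1)}$, $C_n^{(1)}$, $D_n^{(1)}$ and the vertex $c_0$ it is enough to solve a Riccati equation for a Laurent series $h(z)$. The flows are then $\p_{t_j}h=\p_x\pi_+(z^j)$, where $\pi_+$ projects onto the span of the Fa\`a di Bruno iterates of $h$. His Riccati equation is derived type by type in the defining representation. The exceptional and the twisted algebras are not covered, and one of the two families of flows of $D_n^{(1)}$ is missing. Riccati systems in a chosen representation have since been used to compute conserved densities for classical types \cite{IZ}, and for $E_6^{(1)}$ with special potentials \cite{IIK}, where $26$ coupled quadratic equations occur.

In this paper we give a construction of Casati's kind which is the same for all simple Lie algebras, yields every flow, and takes only the root system as input. It runs as follows.

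Let $\Delta^+$ be the positive roots of a simple Lie algebra of rank $n$, with Cartan subalgebra $\h$, simple roots $\alpha_i$, highest root $\theta$, Coxeter number $\kappa$ and exponents $m_1,\dots,m_n$. Choose signs $\epsilon_i=\pm1$ which are opposite on adjacent vertices of the Dynkin diagram. For positive roots $\alpha$ and $\beta=\alpha+\alpha_i$ write $\beta\to\alpha$ and put
\[
\nu_{\beta\alpha}=\max\{q\mid \alpha+q\alpha_i\in\Delta^+\}.
\]
In the simply laced case all these numbers equal $1$. Let $\p=\p_x$ and $\lambda=z^\kappa$, and consider the system
\begin{align}
(\p+\alpha(h))\,y_\alpha&=\delta_{\alpha\theta}+\sum_{\beta\to\alpha}\nu_{\beta\alpha}\,y_\beta\qquad(\alpha\in\Delta^+),\label{RS1}\\
\p_\lambda h&=\sum_{i=1}^n\epsilon_i\,y_{\alpha_i}\,\alpha_i^\vee\label{RS2}
\end{align}
for an $\h$-valued Laurent series $h$ and scalar Laurent series $y_\alpha$. Let $\eta_1,\dots,\eta_n$ be a basis of eigenvectors of a Coxeter element, with eigenvalues $\omega^{m_a}$, $\omega=e^{2\pi i/\kappa}$. Let $\xi$ be an eigenvector with eigenvalue $\omega$, scaled so that $h=z\xi$ solves the system. We look for solutions
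\[
h=z\xi+\sum_{l\ge0}h_lz^{-l}.
\]
No field appears in (\ref{RS1}), (\ref{RS2}). The fields of the hierarchy are instead the free coefficients of the general solution: the $n$ functions $w_a=(\eta_a,h_{m_a})$ are arbitrary, and all other coefficients are differential polynomials in them (Theorem \ref{root}).

Next, for an $\h$-valued Laurent series $H$ define scalar series $Z_\alpha(H)$ by
\begin{equation}\label{Zsys}
(\alpha_i(h)-\p)Z_{\alpha_i}=\epsilon_i(\alpha_i^\vee,H),\qquad
(\beta(h)-\p)Z_\beta=\sum_{\alpha:\ \beta\to\alpha}\nu_{\beta\alpha}Z_\alpha\quad(\beta\text{ not simple}),
\end{equation}
and, identifying $\h^*$ with $\h$, set
\begin{equation}\label{nabla}
\nabla H=\p_\lambda H-\sum_{\alpha\in\Delta^+}y_\alpha\,Z_\alpha(H)\,\alpha .
\end{equation}
The space $\LL$ of $\h$-valued Laurent series, with differential polynomials in the $w_a$ as coefficients, splits as
\[
\LL=\LL_+\oplus\LL_-,\qquad \LL_+=\bigoplus_{k\ge0}\lambda^k\ker\nabla .
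\]
Here $\LL_-$ consists of the series which contain none of the monomials $z^{m_a+k\kappa}\eta_a$, $k\geq0$. If $\pi_+$ is the projection onto $\LL_+$, then the complete Drinfeld--Sokolov hierarchy is
\begin{equation}\label{main}
\frac{\p h}{\p t_{a,k}}=\p_x\,\pi_+\big(z^{m_a+k\kappa}\eta_a\big),\qquad a=1,\dots,n,\quad k\ge0,
\end{equation}
with Hamiltonian densities $(\eta_a,h_{m_a+k\kappa})$ (Theorems \ref{flows} and \ref{currents}). The same series give the second logarithmic derivatives of the tau function (Theorem \ref{tau}). Every step is a recursion in which one divides only by the numbers $\alpha(\xi)$ and by nonzero integers.

Formula (\ref{main}) is proved for all affine algebras, twisted ones included. It also yields the modified hierarchies, and through them the hierarchies at the other vertices (Corollary \ref{modified}). In these further cases our formulas still contain the Miura map. The description by the root system alone is obtained for the untwisted algebras and the vertex $c_0$.

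Several ideas are borrowed. Inverting the Miura map as a series in a parameter is Gardner's method \cite{MGK}. The use of the adjoint of the linearized Miura map goes back to Kupershmidt and Wilson \cite{KW}. The description of currents by a projection is that of \cite{FMP,C}. The integers $\nu_{\beta\alpha}$ come from Lusztig's basis of the adjoint representation \cite{L,G}. To our knowledge the system (\ref{RS1}), (\ref{RS2}), the operator $\nabla$, and their use to produce the hierarchies are new.

Section 2 collects, in two subsections, the facts we need on affine Lie algebras and on the Miura map. Section 3 recalls the definition of the hierarchies, derives the Riccati equations, constructs the flows, and computes the two-point functions.

\section{Preliminary results}

The material recalled here can be found in \cite{K,Ko1,Ko2,DS,G}.

\subsection{Affine Lie algebras and root vectors}

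Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra of rank $n$, with Chevalley generators $e_i,f_i$, coroots $\alpha_i^\vee=[e_i,f_i]$ and invariant form $(\cdot,\cdot)$, normalized by $(\theta,\theta)=2$. Put $\bo^\pm=\h\oplus\n^\pm$. We write $X_\h$ for the $\h$-component of $X$, and we grade $\g$ by height. Let $f=\sum f_i$, let $(e,2\rho^\vee,f)$ be the principal $\mathfrak{sl}_2$-triple, and let $V=\ker\ad e\subset\n^+$. Then
\begin{equation}\label{slice}
\bo^+=V\oplus[f,\n^+],\qquad \g=V\oplus[f+v,\g]\quad\text{for all }v\in V.
\end{equation}

Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$, and let $\g^{[k]}$ be its eigenspace with eigenvalue $e^{2\pi ik/r}$. Every affine algebra is, up to its centre and derivation, a loop algebra $\bigoplus_{k\in\mathbb Z}\g^{[k]}\lambda^k$. It is untwisted when $r=1$. Let $E$ be a highest weight vector of the $\g^{[0]}$-module $\g^{[1]}$, and let $\kappa-1$ be its height. The vector $E$ commutes with $\n^+\cap\g^{[0]}$, so it lies in $V$. We call $c_0$ the vertex corresponding to the generator $\lambda E$. When $r=1$, $E$ is a highest root vector and $\kappa$ is the Coxeter number.

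We use two standard facts \cite[Chapters 8 and 14]{K}.
\begin{itemize}
\item[(F1)] The element $f+E$ is regular semisimple.
\item[(F2)] In the principal gradation, $\deg(X\lambda^k)=k\kappa-\hgt X$, the homogeneous elements of $\g^{[k]}\lambda^k$ have degree of the same sign as $k$ when $k\neq0$. Equivalently, their heights satisfy $|\hgt X|<|k|\kappa$.
\end{itemize}

Choose a basis $p_1,\dots,p_n$ of $V$ with $p_a\in\g^{[s_a]}$ of height $m_a$. The $m_a$ are the exponents of $\g$. For $X\in\g$ put
\[
\bar X=\big((X,p_1),\dots,(X,p_n)\big).
\]
A pair $(a,k)$ is \emph{admissible} if $k\ge0$ and $k+s_a\equiv0\pmod r$. For $r=1$ this just means $k\ge0$. Applying (F2) to $p_a$ gives
\begin{equation}\label{neg}
m_a+k\kappa<0\qquad\text{if } k<0\text{ and } k+s_a\equiv0\pmod r .
\end{equation}

Let $\Lambda=f+\lambda E$. The centralizer of $\Lambda$ is the orthogonal complement of $[\Lambda,\g]$. By (\ref{slice}), the map $X\mapsto\bar X$ is therefore a bijection from this centralizer, taken over $\C(\lambda)$, onto $\C(\lambda)^n$. It is compatible with $\sigma$ and with the gradation. Hence for each admissible $(a,k)$ there is exactly one element $\Lambda_{a,k}$ of the loop algebra such that
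\[
[\Lambda,\Lambda_{a,k}]=0,\qquad (\Lambda_{a,k},p_b)=\delta_{ab}\lambda^k .
\]
It has degree $m_a+k\kappa$. By (\ref{neg}) these elements form a basis of the part of positive degree of the centralizer of $\Lambda$ in the loop algebra.

Finally, we need a good choice of root vectors.

\begin{prop}[\cite{L,G}]\label{basis}
There are nonzero vectors $E_\alpha\in\g_\alpha$, $\alpha\in\Delta^+$, such that
\[
[f,E_{\alpha_i}]=-\epsilon_i\alpha_i^\vee,\qquad
[f,E_\beta]=-\sum_{\alpha:\ \beta\to\alpha}\nu_{\beta\alpha}E_\alpha\quad(\beta\text{ not simple}).
\]
\end{prop}

Indeed, Lusztig's root vectors $v_\alpha$ satisfy $[f_i,v_{\alpha+\alpha_i}]=\nu_{\alpha+\alpha_i,\alpha}v_\alpha$, and after a common rescaling $v_{\alpha_i}=\epsilon_ie_i$. We take $E_\alpha=(-1)^{\hgt\alpha-1}v_\alpha$. When $r=1$ we choose $E=p_n=E_\theta$.

\subsection{The Miura map}

Let $(\B,\p)$ be a commutative differential algebra over $\C$. For $u\in\h\otimes\B$ and $X\in\g\otimes\B$ put
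\[
D_uX=\p X+[f+u,X].
\]

\begin{prop}[\cite{DS,Ko2}]\label{miura}
There are unique $N=N(u)\in\exp(\n^+\otimes\B)$ and $\mu(u)=\sum\mu_a(u)p_a\in V\otimes\B$ such that
\begin{equation}\label{gauge}
N(\p+f+u)N^{-1}=\p+f+\mu(u).
\end{equation}
Both are given by universal differential polynomials in $u$, and $\mu_a$ is homogeneous of degree $m_a+1$ if $\p^ku$ has degree $k+1$. The parts $\mu^0_a$ of the $\mu_a$ which contain no derivatives are basic invariants of the Weyl group. In particular $\mu^0:\h\to V$ is onto, and its differential is invertible at regular points. For $u\in\h$ the elements $f+u$ and $f+\mu^0(u)$ are conjugate.
\end{prop}

Let $\mu'(u)$ and $N'(u)$ be the linearizations of $\mu$ and $N$. For $g=(g_1,\dots,g_n)\in\B^n$ we define $\mu'(u)^*g=\sum_a\mu_a'(u)^*g_a\in\h\otimes\B$ by
\[
(\mu'(u)^*g,K)\equiv\sum_a g_a\,\mu_a'(u)K .
\]
Here $K$ is an $\h$-valued differential indeterminate, and $\equiv$ is equality modulo total derivatives.

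\begin{lem}\label{lin}
\begin{enumerate}
\item For $K\in\h\otimes\B$ put $Y_K=N^{-1}N'(u)K\in\n^+\otimes\B$. Then
\begin{equation}\label{linid}
K-D_uY_K=\Ad N^{-1}\big(\mu'(u)K\big).
\end{equation}
\item If $X\in\g\otimes\B$ and $[\p+f+\mu(u),X]\in\bo^+\otimes\B$, then
\begin{equation}\label{dual}
(\Ad N^{-1}X)_\h=\mu'(u)^*\bar X .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. Linearize (\ref{gauge}) in the direction $K$ and apply $\Ad N^{-1}$.

2. Put $W=\Ad N^{-1}X$. Then $D_uW$ takes values in $\bo^+$, so it is orthogonal to $Y_K$. Pairing (\ref{linid}) with $W$ gives
\[
(W_\h,K)-(X,\mu'(u)K)=(W,D_uY_K)=\p(W,Y_K).
\]
This holds with $K$ an indeterminate, which is (\ref{dual}).
\end{proof}

\section{The Drinfeld--Sokolov hierarchies}

We first work with an arbitrary affine algebra. Each statement that needs $r=1$ says so.

\subsection{The Lax setting of the hierarchies}

Let $\A$ be the algebra of differential polynomials in the fields $v_a$ with $s_a=0$. Put
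\[
v=\sum_{s_a=0}v_ap_a,\qquad L=\p+f+v+\lambda E .
\]
We recall the definition of the hierarchy for the vertex $c_0$ \cite{DS,BDY,DVY}. For each admissible $(a,k)$ there is a unique Laurent series in $\lambda^{-1}$,
\[
R=R_{a,k}=\sum_l R_{(l)}\lambda^l,\qquad R_{(l)}\in\g^{[l]}\otimes\A,
\]
such that $[L,R]=0$ and $R|_{v=0}=\Lambda_{a,k}$. Let $R_+$ be its polynomial part in $\lambda$ and let $R_-=R-R_+$. By (F2),
\begin{equation}\label{LR}
[L,R_+]=-[E,R_{(-1)}]\in\bo^+\otimes\A .
\end{equation}
There is a unique $\vartheta\in(\n^+\cap\g^{[0]})\otimes\A$ for which $M=R_++\vartheta$ satisfies $[L,M]\in V\otimes\A$. The hierarchy consists of the commuting flows
\begin{equation}\label{DSflow}
\frac{\p v}{\p t_{a,k}}=[L,M],\qquad (a,k)\text{ admissible}.
\end{equation}
Our times have the sign opposite to that in \cite{BDY}. The right side of (\ref{DSflow}) equals $[\p+f+v,R_{(0)}+\vartheta]$. Up to the convention on signs, this is the second Poisson structure of \cite{DS} applied to the covector with components $(R_{(0)},p_b)$. Thus a functional $F$ is a Hamiltonian of the flow if
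\begin{equation}\label{ham}
\frac{\delta F}{\delta v_b}=(R_{(0)},p_b)\qquad(s_b=0).
\end{equation}

\subsection{The Riccati equations}

Put $\lambda=z^\kappa$, so that $\p_\lambda=\kappa^{-1}z^{1-\kappa}\p_z$, and let $\K=\B((z^{-1}))$. Fix $\xi\in\h$ with $\mu^0(\xi)=E$. By (F1) and Proposition \ref{miura}, $\xi$ is regular. Hence the gradients
\[
\eta_a=\operatorname{grad}\mu_a^0(\xi),\qquad a=1,\dots,n,
\]
form a basis of $\h$. We call a series in $\h\otimes\K$ \emph{normalized} if it has the form $h=z\xi+\sum_{l\ge0}h_lz^{-l}$.

\begin{prop}\label{riccati}
For each $v=\sum v_ap_a\in V\otimes\B$ the Riccati equation
\begin{equation}\label{Ric}
\mu(h)=v+\lambda E
\end{equation}
has exactly one normalized solution. Its coefficients are differential polynomials in $v$, and $h_0=0$. Moreover
\begin{equation}\label{wv}
w_a:=(\eta_a,h_{m_a})=v_a+\big(\text{a differential polynomial in the $v_b$ with $m_b<m_a$}\big).
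\end{equation}
\end{prop}

\begin{proof}
By homogeneity $\mu_a(h)=O(z^{m_a+1})$. The coefficients of $z^{m_a+1}$ in (\ref{Ric}) agree because $\mu^0(\xi)=E$. For $l\ge0$ the coefficient of $z^{m_a-l}$ in the $a$-th component reads
\[
(\eta_a,h_l)+Q_{a,l}(h_0,\dots,h_{l-1})=\delta_{l,m_a}v_a,
\]
where $Q_{a,l}$ is a differential polynomial and $Q_{a,0}=0$. As the $\eta_a$ form a basis, these equations determine $h_l$. By induction $h_l$ involves only the $v_b$ with $m_b\le l$, which gives (\ref{wv}).
\end{proof}

For any normalized $h$, and for $K\in\h\otimes\B$ and $g\in\B$, homogeneity also gives
\begin{equation}\label{lead}
\mu_a'(h)K=z^{m_a}(\eta_a,K)+O(z^{m_a-1}),\qquad
\mu_a'(h)^*g=z^{m_a}g\,\eta_a+O(z^{m_a-1}).
\end{equation}
So $\mu'(h):\h\otimes\K\to V\otimes\K$ and $\mu'(h)^*:\K^n\to\h\otimes\K$ are bijective. For each root $\alpha$ the operator $\p+\alpha(h)=z\alpha(\xi)+O(1)$ is also bijective on $\K$. Its inverse is a geometric series in $z^{-1}$ and involves no integration.

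\begin{lem}\label{triang}
Let $h$ be normalized.
\begin{enumerate}
\item If $W\in\g\otimes\K$ and $D_hW\in\bo^-\otimes\K$, then $W\in\bo^-\otimes\K$.
\item For each $H\in\h\otimes\K$ there is a unique $Z(H)\in\bo^-\otimes\K$ with $Z(H)_\h=H$ and $D_hZ(H)\in\h\otimes\K$. It satisfies $D_hZ(H)=\p H$.
\item The series $Z_\alpha(H)=(Z(H),E_\alpha)$ are the unique solution of (\ref{Zsys}).
\end{enumerate}
\end{lem}

\begin{proof}
The component of $D_hW$ in a root space $\g_\alpha$ is $\p+\alpha(h)$ applied to the component of $W$ in $\g_\alpha$, plus a linear expression in the components of $W$ of height $\hgt\alpha+1$. Descending induction on the height gives 1, and also the existence and uniqueness in 2. For $W\in\bo^-\otimes\K$ we have $(D_hW)_\h=\p W_\h$, which completes 2. The equation $(D_hZ,E_\alpha)=0$ reads $(\alpha(h)-\p)Z_\alpha=-(Z,[f,E_\alpha])$. By Proposition \ref{basis} this is (\ref{Zsys}).
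\end{proof}

We now remove both the potential $v$ and the Miura map from (\ref{Ric}). This is possible when $r=1$, because $E=E_\theta$ is then fixed by all of $\exp\n^+$. For normalized $h$ the equations (\ref{RS1}) have a unique solution in $\K$, found from $\theta$ downwards, and
\begin{equation}\label{yorder}
y_\alpha=O(z^{\hgt\alpha-\kappa}).
\end{equation}
Put
\[
y=\sum_{\alpha\in\Delta^+} y_\alpha E_\alpha,\qquad \Gamma(h)=\sum_i\epsilon_iy_{\alpha_i}\alpha_i^\vee .
\]
Let $\Gamma^0$ be the rational vector field on $\h$ obtained from $\Gamma$ by dropping $\p$ in (\ref{RS1}).

\begin{theorem}\label{root}
Let $r=1$.
\begin{enumerate}
\item A normalized series $h$ solves (\ref{RS1}), (\ref{RS2}) if and only if it solves (\ref{Ric}) for some $v\in V\otimes\B$. In this case $y=-N^{-1}\p_\lambda N$, where $N=N(h)$.
\item For arbitrary $w_1,\dots,w_n\in\B$ the system has exactly one normalized solution with $(\eta_a,h_{m_a})=w_a$. Its other coefficients are given by
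\begin{equation}\label{hrec}
(\eta_a,h_l)=\frac{\kappa}{m_a-l}\,(\eta_a,P_l)\qquad(l\ne m_a),
\end{equation}
where $P_l$ is the coefficient of $z^{-l-\kappa}$ in $\Gamma\big(z\xi+\sum_{i<l}h_iz^{-i}\big)$.
\item Let $c$ be a Coxeter element. One may take for $\xi$ an eigenvector of $c$ with eigenvalue $\omega$, scaled so that $\Gamma^0(\xi)=\xi/\kappa$. Then $c\,\eta_a=\omega^{m_a}\eta_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $h$ be any normalized series and let $K=\mu'(h)^{-1}E$. Since $\Ad N^{-1}E=E$, formula (\ref{linid}) becomes
\[
D_h(-Y_K)=E-K .
\]
By Proposition \ref{basis}, the $\n^+$-components of this equation are the equations (\ref{RS1}) for the coordinates of $-Y_K$. Hence $y=-Y_K$. The $\h$-component then says that $\Gamma(h)=K$. We have proved the identity
\begin{equation}\label{key}
\mu'(h)\,\Gamma(h)=E .
\end{equation}
As $\mu'(h)$ is bijective, (\ref{RS2}) is equivalent to $\mu'(h)\p_\lambda h=E$, that is, to $\p_\lambda(\mu(h)-\lambda E)=0$. This means that $\mu(h)-\lambda E$ does not depend on $z$. When it holds, $K=\p_\lambda h$ and $Y_K=N^{-1}\p_\lambda N$.

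2. The map $v\mapsto(w_a)$ is bijective by (\ref{wv}). Existence and uniqueness therefore follow from 1 and Proposition \ref{riccati}.

To obtain (\ref{hrec}), note that the proof of (\ref{key}) also applies to constant regular $u\in\h$, with $\p=0$. It gives
\begin{equation}\label{key0}
d\mu^0(u)\,\Gamma^0(u)=E .
\end{equation}
By Euler's formula $d\mu^0(\xi)\xi=\kappa E$, so $\Gamma^0(\xi)=\xi/\kappa$. Let $J=d\Gamma^0(\xi)$. Differentiate the $a$-th component of (\ref{key0}) at $\xi$ in a direction $K\in\h$. Since $d^2\mu_a^0(\xi)(K,\xi)=m_a(\eta_a,K)$, we find
\[
(\eta_a,JK)=-\frac{m_a}{\kappa}(\eta_a,K).
\]
Now $\Gamma(h)$ is a sum of products of $\kappa-1$ operators $(\p+\alpha(h))^{-1}$ applied to $1$. So a change of $h$ by $h_lz^{-l}+O(z^{-l-1})$ changes $\Gamma(h)$ by $z^{-l-\kappa}Jh_l+O(z^{-l-\kappa-1})$. The coefficient of $z^{-l-\kappa}$ in (\ref{RS2}) is therefore
\[
-\frac l\kappa\,h_l=Jh_l+P_l .
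\]
Pairing with $\eta_a$ gives (\ref{hrec}).

3. The eigenvalues of $c$ are the $\omega^{m_a}$, and $m_1=1$. Let $c\,\xi'=\omega\xi'$ with $\xi'\ne0$. Invariance gives $\mu^0_a(\xi')=\omega^{m_a+1}\mu_a^0(\xi')$, so all $\mu_a^0$ of degree less than $\kappa$ vanish at $\xi'$. Thus $\mu^0(\xi')=sE$, and $s\neq0$ because $\xi'\ne0$. In particular $\xi'$ is regular. By (\ref{key0}) and Euler's formula, $\Gamma^0(\xi')=\xi'/(\kappa s)$. Rescaling $\xi'$ makes $s=1$, and this is the stated normalization. Finally, $\operatorname{grad}\mu_a^0$ is equivariant and homogeneous of degree $m_a$, so $c\,\eta_a=\omega^{m_a}\eta_a$.
\end{proof}

Formula (\ref{hrec}) and the formulas below are linear in the $\eta_a$. For $r=1$ one may therefore use any basis of eigenvectors of $c$ with eigenvalues $\omega^{m_a}$, at the cost of a constant linear change of the fields and of the times. The invariants $\mu_a^0$ never have to be computed.

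\begin{remark}
Solving (\ref{RS1}) expresses $\Gamma(h)$ as a sum over the chains $\theta=\beta_{\kappa-1}\to\dots\to\beta_1=\alpha_i$:
\[
\Gamma(h)=\sum\epsilon_i\Big(\prod_{q=1}^{\kappa-2}\nu_{\beta_{q+1}\beta_q}\Big)\,
(\p+\beta_1(h))^{-1}\cdots(\p+\beta_{\kappa-1}(h))^{-1}(1)\ \alpha_i^\vee .
\]
By (\ref{key0}), $\Gamma^0$ is K.~Saito's primitive derivation \cite{S}. So $\Gamma$ is a dispersive version of that vector field, and the phase space of the hierarchy is the space of its normalized formal integral curves.
\end{remark}

\begin{example}
For $G_2$, with short simple root $\alpha$ and long simple root $\beta$, write $\p_\gamma=\p+\gamma(h)$. The system is
\[
\begin{array}{lll}
\p_{3\alpha+2\beta}\,y_{3\alpha+2\beta}=1,\quad&
\p_{3\alpha+\beta}\,y_{3\alpha+\beta}=y_{3\alpha+2\beta},\quad&
\p_{2\alpha+\beta}\,y_{2\alpha+\beta}=y_{3\alpha+\beta},\\[2pt]
\p_{\alpha+\beta}\,y_{\alpha+\beta}=2y_{2\alpha+\beta},&
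\p_\alpha\, y_\alpha=y_{\alpha+\beta},&
\p_\beta\, y_\beta=3y_{\alpha+\beta},
\end{array}
\]
together with $\p_\lambda h=y_\alpha\alpha^\vee-y_\beta\beta^\vee$. For $E_8$ there are $120$ equations (\ref{RS1}). In each of them, except the one for $\theta$, the right side is the plain sum of the $y_\beta$ over the roots $\beta$ covering $\alpha$.
\end{example}

\subsection{The construction of the hierarchies}

From now on $\B=\A$, the series $h$ solves (\ref{Ric}) with the generic $v$ of Section 3.1, and $N=N(h)$. Thus
\[
L=N(\p+f+h)N^{-1}.
\]
By (\ref{wv}), the $w_a$ with $s_a=0$ are free differential generators of $\A$. So a flow is determined by its action on $h$.

Expand the elements of $\LL=\h\otimes\K$ in the monomials $z^l\eta_a$. Call $z^l\eta_a$ \emph{resonant} if $l=m_a+k\kappa$ with $(a,k)$ admissible. The \emph{resonant part} of a series is the sum of its resonant terms. Let $\LL_-$ be the space of series with zero resonant part; it contains all series of the form $O(z^{-1})$. Let $\LL_+$ be the space of finite sums
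\begin{equation}\label{Lplus}
\sum_{(b,l)\ \mathrm{admissible}}\lambda^l\,\mu_b'(h)^*g_{b,l},\qquad g_{b,l}\in\A .
\end{equation}
By (\ref{lead}), the leading term of $\lambda^l\mu_b'(h)^*g$ is $g\,z^{m_b+l\kappa}\eta_b$. Descending induction on the powers of $z$ shows that each resonant part belongs to exactly one sum (\ref{Lplus}). Hence $\LL=\LL_+\oplus\LL_-$. Let $\pi_+$ be the projection onto $\LL_+$.

\begin{theorem}\label{flows}
Take any affine algebra and any admissible pair $(a,k)$. Put $j=m_a+k\kappa$ and $H^{(a,k)}=\pi_+(z^j\eta_a)$. Then
\[
H^{(a,k)}=z^j\eta_a+\sum_{l\ge1}H^{(a,k)}_lz^{-l},
\]
and the Drinfeld--Sokolov flow (\ref{DSflow}) is
\begin{equation}\label{flow}
\frac{\p h}{\p t_{a,k}}=\p H^{(a,k)} .
\end{equation}
In coordinates, $\p w_b/\p t_{a,k}=\p(\eta_b,H^{(a,k)}_{m_b})$. The functional $\int(\eta_a,h_j)\,dx$ is a Hamiltonian of this flow.
\end{theorem}

\begin{proof}
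Write $R=R_{a,k}$ and $t=t_{a,k}$. We have $D_h(\Ad N^{-1}R)=0$. By Lemma \ref{triang}, $\Ad N^{-1}R$ takes values in $\bo^-$ and its $\h$-component is killed by $\p$. That component thus has constant coefficients, and it can be computed at $v=0$. By (\ref{dual}) it equals $\mu'(h)^*\bar R$. At $v=0$ we have $h=z\xi$ and $(R,p_b)=\delta_{ab}\lambda^k$. Therefore
\begin{equation}\label{RZ}
\mu'(h)^*\bar R=z^j\eta_a,\qquad \Ad N^{-1}R=Z(z^j\eta_a).
\end{equation}

Put $H=(\Ad N^{-1}R_+)_\h$. By (\ref{LR}) and (\ref{dual}), $H=\mu'(h)^*\bar R_+$. The series $(R,p_b)$ contains only powers $\lambda^l$ with $l+s_b\equiv0\pmod r$. Hence $H\in\LL_+$, and (\ref{neg}) and (\ref{lead}) give
\[
z^j\eta_a-H=\mu'(h)^*\bar R_-=O(z^{-1}).
\]
So $H=H^{(a,k)}$, and it has the stated expansion.

Differentiating (\ref{Ric}) along the flow gives $\mu'(h)\p_th=[L,M]$. With $K=\p_th$, formula (\ref{linid}) then reads
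\begin{equation}\label{W}
\p_th=D_hW,\qquad W=\Ad N^{-1}M+N^{-1}\p_tN .
\end{equation}
By Lemma \ref{triang}, $W=Z(W_\h)$ and $\p_th=\p W_\h$. Both $\Ad N^{-1}\vartheta$ and $N^{-1}\p_tN$ take values in $\n^+$. Hence $W_\h=H$, and (\ref{flow}) follows.

Finally, a variation $\delta v$ induces a variation $\delta h$ with $\mu'(h)\delta h=\delta v$. By (\ref{RZ}),
\[
(z^j\eta_a,\delta h)=(\mu'(h)^*\bar R,\delta h)\equiv(R,\delta v).
\]
The coefficient of $z^0$ is (\ref{ham}) for $F=\int(\eta_a,h_j)\,dx$.
\end{proof}

\begin{cor}\label{modified}
Let $u$ be a generic field with values in $\h\cap\g^{[0]}$, and put $v=\mu(u)$. Write $H^{(a,k)}$ in the form (\ref{Lplus}). Then the corresponding flow of the modified Drinfeld--Sokolov hierarchy is
\[
\frac{\p u}{\p t_{a,k}}=\p\sum_{s_b=0}\mu_b'(u)^*g_{b,0}.
\]
\end{cor}

\begin{proof}
By uniqueness, $N(u)$ and $\mu(u)$ are fixed by $\sigma$. So $N(u)$ fixes $E$, and $N(u)^{-1}LN(u)=\p+f+u+\lambda E$. The resolvent of this operator is $\Ad N(u)^{-1}R$. The modified flow is $\p$ applied to the component of principal degree zero of the resolvent \cite{DS}. By (F2) this component is $(\Ad N(u)^{-1}R_{(0)})_\h$. Putting $\lambda=0$ in (\ref{LR}) shows that (\ref{dual}) applies to $R_{(0)}$. Finally $(R_{(0)},p_b)=g_{b,0}$ for $s_b=0$, by the proof of the theorem, and $(R_{(0)},p_b)=0$ otherwise.
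\end{proof}

The hierarchy at any other vertex is the image of the modified hierarchy under the Miura map of that vertex \cite{DS}.

For untwisted algebras we now eliminate the Miura map from $\pi_+$. For a series $F\in\LL$ let $[F]^a_l\in\A$ be its coefficient on $z^l\eta_a$, and let $F_{>l}$ be the sum of its terms of order greater than $l$ in $z$.

\begin{theorem}\label{currents}
Let $r=1$, and let $\nabla$ be the operator (\ref{nabla}).
\begin{enumerate}
\item For all $g\in\K^n$ we have $\nabla\mu'(h)^*g=\mu'(h)^*\p_\lambda g$. Consequently
\[
\LL_+=\bigoplus_{k\ge0}\lambda^k\ker\nabla .
\]
\item For all $g_1,\dots,g_n\in\A$ there is exactly one series $\Phi=\Phi(g_1,\dots,g_n)$ in $\ker\nabla$ with resonant part $\sum g_az^{m_a}\eta_a$. It is $O(z^{\kappa-1})$, and it is computed downwards by
\begin{equation}\label{Phirec}
[\Phi]^a_{m_a}=g_a,\qquad [\Phi]^a_l=\frac{\kappa}{m_a-l}\,\big[\nabla(\Phi_{>l})\big]^a_{l-\kappa}\quad(l\ne m_a).
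\end{equation}
\item The currents of the hierarchy are given by $H^{(a,0)}=\Phi(\delta_{a1},\dots,\delta_{an})$ and
\begin{equation}\label{Hrec}
H^{(a,k+1)}=\lambda H^{(a,k)}-\Phi\Big([H^{(a,k)}]^1_{m_1-\kappa},\dots,[H^{(a,k)}]^n_{m_n-\kappa}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $H=\mu'(h)^*g$, $Z=Z(H)$ and $X=\Ad N(Z)$. Then $[L,X]=\Ad N(\p H)$ takes values in $\bo^+$. By (\ref{dual}), $\mu'(h)^*\bar X=H$, so $\bar X=g$. Since $[E_\theta,\g]\subset\bo^+$, the element
\[
[L,\p_\lambda X]=\p_\lambda[L,X]-[E,X]
\]
also takes values in $\bo^+$. We may thus apply (\ref{dual}) to $\p_\lambda X$. Using $N^{-1}\p_\lambda N=-y$, we get
\[
\mu'(h)^*\p_\lambda g=(\Ad N^{-1}\p_\lambda X)_\h=\p_\lambda H-[y,Z]_\h .
\]
For $K\in\h$ we have $([E_\alpha,Z],K)=\alpha(K)Z_\alpha$. Hence $[y,Z]_\h=\sum y_\alpha Z_\alpha\,\alpha$, and the right side is $\nabla H$. As $\mu'(h)^*$ is bijective, it follows that $\ker\nabla=\mu'(h)^*\A^n$. Comparison with (\ref{Lplus}) gives the formula for $\LL_+$.

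2. By 1 and (\ref{lead}), the elements of $\ker\nabla$ are $O(z^{\kappa-1})$. Their resonant parts therefore contain only the monomials $z^{m_a}\eta_a$. By the triangularity of (\ref{lead}), each such resonant part occurs exactly once.

If $H=O(z^l)$, then (\ref{Zsys}) gives $Z_\alpha(H)=O(z^{l-\hgt\alpha})$. Together with (\ref{yorder}) this shows that $\nabla H=O(z^{l-\kappa})$. For $g\in\A$ we have $gz^l\eta_a=\mu_a'(h)^*(gz^{l-m_a})+O(z^{l-1})$, so 1 yields
\[
\nabla(gz^l\eta_a)=\frac{l-m_a}{\kappa}\,g\,z^{l-\kappa}\eta_a+O(z^{l-\kappa-1}).
\]
The equation $[\nabla\Phi]^a_{l-\kappa}=0$ is now (\ref{Phirec}).

3. The formula for $H^{(a,0)}$ is the definition of $\pi_+$. The series $\lambda H^{(a,k)}$ lies in $\LL_+$, and by Theorem \ref{flows} it equals $z^{m_a+(k+1)\kappa}\eta_a+O(z^{\kappa-1})$. Its resonant terms of order at most $\kappa-1$ are exactly those of the series $\Phi$ in (\ref{Hrec}). So the right side of (\ref{Hrec}) is the element of $\LL_+$ with resonant part $z^{m_a+(k+1)\kappa}\eta_a$.
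\end{proof}

Formulas (\ref{hrec}), (\ref{Phirec}), (\ref{Hrec}) and (\ref{flow}) make up the algorithm announced in the Introduction. Each coefficient is reached in finitely many steps.

\begin{remark}
Let $\psi_0$ be a lowest weight vector, of weight $-\varpi$, in an irreducible representation of $\g$. Then $\psi=N\psi_0$ has lowest coordinate $1$ and satisfies $L\psi=-\varpi(h)\psi$. For the defining representation of a classical algebra this is, up to conventions, the eigenvector problem of \cite{C}. So the scalar series of \cite{C} is a single coordinate of $h$.

For $D_n$ take $c=s_1\cdots s_n$. The last coordinate vector $\eta$ satisfies $c\,\eta=-\eta$ and $\varpi(\eta)=0$, so that coordinate does not see the monomials $z^j\eta$. The currents $\pi_+(z^{(2k+1)(n-1)}\eta)$ give the family of flows missing from \cite{C}. These flows were described by pseudodifferential operators in \cite{LWZ}.
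\end{remark}

\subsection{The two-point functions}

Let $r=1$. The tau function of a solution is defined in \cite[Section 1.2]{BDY} by
\begin{equation}\label{Omega}
\frac{\p^2\log\tau}{\p t_{a,k}\,\p t_{b,l}}=\Omega_{a,k;b,l}:=\res_\lambda\big(R_{a,k},\p_\lambda(R_{b,l})_+\big),
\end{equation}
where $\res_\lambda$ is the coefficient of $\lambda^{-1}$. Here we have written the generating series of \cite{BDY} coefficient by coefficient, in our basis of flows. These functions too can be read off from the root system.

\begin{theorem}\label{tau}
Let $r=1$ and $i=m_a+k\kappa$. Let $T_{a,k}$ be the coefficient of $z^{-i-\kappa}$ in $\sum_{\alpha\in\Delta^+}y_\alpha Z_\alpha(\eta_a)$. Then
\[
\Omega_{a,k;b,l}=-\frac i\kappa\,\big(\eta_a,H^{(b,l)}_i\big)+\frac{\p T_{a,k}}{\p t_{b,l}} .
\]
\end{theorem}

\begin{proof}
Let $t=t_{b,l}$, and let $M$ and $W=Z(H^{(b,l)})$ be as in (\ref{W}) for this flow. As $\vartheta$ does not depend on $\lambda$, we have $\p_\lambda(R_{b,l})_+=\p_\lambda M$. Put $Y=N^{-1}\p_tN$, so that $\Ad N^{-1}M=W-Y$. Since $N^{-1}\p_\lambda N=-y$, the Maurer--Cartan equation is $\p_\lambda Y-[y,Y]=-\p_ty$. Therefore
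\begin{equation}\label{dM}
\Ad N^{-1}\p_\lambda M=\p_\lambda(W-Y)-[y,W-Y]=\p_\lambda W-[y,W]+\p_ty .
\end{equation}

Let $Z=\Ad N^{-1}R_{a,k}$, which is $Z(z^i\eta_a)$ by (\ref{RZ}). From $D_hZ=0$ and $D_hW=\p_th$ we get
\[
D_h(\p_tZ)=[Z,\p_th]=D_h[Z,W].
\]
Both $\p_tZ$ and $[Z,W]$ take values in $\n^-$. By Lemma \ref{triang} they are equal.

Now pair (\ref{dM}) with $Z$. As $Z$ and $W$ take values in $\bo^-$, we have $(Z,\p_\lambda W)=z^i(\eta_a,\p_\lambda H^{(b,l)})$. Also $-(Z,[y,W])=(y,[Z,W])=(y,\p_tZ)$. Hence
\[
(R_{a,k},\p_\lambda M)=z^i\big(\eta_a,\p_\lambda H^{(b,l)}\big)+z^i\,\p_t\sum_\alpha y_\alpha Z_\alpha(\eta_a).
\]
The coefficient of $z^{-\kappa}$ is the stated formula.
\end{proof}

\begin{example}
For $A_1$ take $\xi=\eta_1=\alpha^\vee$ and $h=\varphi\,\alpha^\vee$, and omit the factor $\alpha^\vee$ from all $\h$-valued series. The system is $y_x+2\varphi y=1$, $\varphi_\lambda=y$. Its normalized solution, with $w$ the free coefficient of $z^{-1}$, is
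\[
\varphi=z+wz^{-1}-\tfrac12w_xz^{-2}+\big(\tfrac14w_{xx}-\tfrac12w^2\big)z^{-3}+\cdots .
\]
Here $\Phi(g)=g\varphi-\frac12g_x$. So $H^{(1,0)}=\varphi$, and (\ref{Hrec}) gives
\[
H^{(1,1)}=(\lambda-w)\varphi+\tfrac12w_x=z^3+\big(\tfrac14w_{xx}-\tfrac32w^2\big)z^{-1}+\cdots .
\]
The corresponding flow is the KdV equation $w_t=\frac14w_{xxx}-3ww_x$. One finds $T_{1,0}=0$ and $T_{1,1}=\frac12w_x$. Theorem \ref{tau} then gives the same value, $\frac32w^2-\frac14w_{xx}$, for $\Omega_{1,0;1,1}$ and for $\Omega_{1,1;1,0}$, as it must.
\end{example}

\end{document}
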